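# Sharp mixing of step-reinforced random walks: nilpotent groups, tori and random transpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres and Qin proved that the mixing time of the step-reinforced random walk has a phase transition on cycles and a cutoff on hypercubes. We extend the phase transition to all nilpotent groups of bounded class, for step distributions whose atoms are bounded below. We extend the cutoff to all tori $\mathbb Z_L^d$ with $d\to\infty$ and $L$ arbitrary, and find its profile. We prove that reinforced random transpositions have cutoff at time $N\log N/(2(1-\alpha))$, with a Poisson profile involving the constant $e^{-1}\alpha^{-1/(1-\alpha)}$. Finally, we prove the conjecture of Peres and Qin on the exponential rate of convergence on an arbitrary finite group.

## 1. Introduction

Let $G$ be a finite group with uniform measure $U$, and let $\mu$ be a probability measure with support $\Gamma$. Call $\mu$ *ergodic* if the ordinary random walk is irreducible and aperiodic, that is, if $\Gamma^k=G$ for some $k$.

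Let $\alpha\in[0,1)$ and $q=1-\alpha$. Take independent variables $g_s\sim\mu$, $\xi_s\sim\mathrm{Bernoulli}(\alpha)$ and $u_s$ uniform on $\{1,\dots,s-1\}$, with $\xi_1=0$. Put $X_s=g_s$ if $\xi_s=0$, and $X_s=X_{u_s}$ otherwise. The *step-reinforced random walk* is $S_n=X_1\cdots X_n$. Write
$$\mathsf d(n)=\|\mathrm{Law}(S_n)-U\|_{\rm TV},\qquad t_{\rm mix}(\varepsilon)=\min\{n:\mathsf d(n')\le\varepsilon\text{ for all }n'\ge n\},$$
and define
$$\phi(x)=\begin{cases}x^2,&\alpha<1/2,\\ x^2/\log(2+x),&\alpha=1/2,\\ x^{1/\alpha},&\alpha>1/2.\end{cases}$$

### Previous results

To my knowledge, the best mixing results are the following, due to Peres and Qin [1].

1. For simple random walk on an odd cycle $\mathbb Z_L$, $t_{\rm mix}(\varepsilon)\asymp\phi(L)$, and there is no cutoff (their Theorem 1.4).
2. For lazy walk on $\mathbb Z_2^d$, $t_{\rm mix}(\varepsilon)=d\log d/[q\,{}_2F_1(1,\frac1\alpha;1+\frac1\alpha;\frac12)]+O(d)$ (Theorem 1.5).
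3. A comparison bound for conjugation-invariant $\mu$ (Proposition 1.7) gives $t_{\rm mix}(\varepsilon)\le(1+\alpha+o(1))N\log N/(2q)$ for random transpositions of $N$ cards.
4. If $\mu$ is ergodic and $\Gamma\Gamma^{-1}$ generates $G$, the $\ell^\infty$ distance to $U$ is at most $Ce^{-cqn}$, with $C,c$ independent of $\alpha$ (Theorem 1.6). They conjecture such a bound in total variation for every ergodic $\mu$.

They also raise the problems of speed-up and of cutoff on non-abelian groups. Since then, local limit theorems for the $\pm1$ walk on $\mathbb Z$ have been proved by Murahara and Tokumitsu [3] and by Trinas and Valle [4].

### New results

In Theorems A–C, $\alpha\in(0,1)$ is fixed.

We use the following known limit theorem ([5, 6] and the Cramér–Wold device). Let $\bar S$ be the reinforced walk on $\mathbb Z^k$ whose step law $\bar\mu$ has finite support and covariance matrix $Q$. If $L\to\infty$ and $n/\phi(L)\to t\in(0,\infty)$, then $(\bar S_n-\mathbb E\bar S_n)/L$ converges in law to a vector $V_t$. This vector is centred Gaussian with covariance $tQ/(1-2\alpha)$ if $\alpha<1/2$, and $2tQ$ if $\alpha=1/2$. If $\alpha>1/2$, then $V_t=t^\alpha\lim_n n^{-\alpha}(\bar S_n-\mathbb E\bar S_n)$.

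**Theorem A (nilpotent groups).** Fix $k_0\ge1$ and $\eta>0$. Consider finite nilpotent groups $G$ of class at most $k_0$, with ergodic measures satisfying $\min_\Gamma\mu\ge\eta$. Let $\Delta$ be the diameter of $G$ with respect to $\Gamma^{-1}\Gamma$, and suppose $\Delta\to\infty$.

(i) For every $\varepsilon\in(0,1)$ and all large $\Delta$,
$$t_{\rm mix}(\varepsilon)\asymp\phi(\Delta),$$
with constants depending only on $\alpha,\eta,k_0,\varepsilon$. There is no cutoff.

(ii) Fix a finitely supported law $\bar\mu$ on $\mathbb Z^k$ such that differences of points in its support generate $\mathbb Z^k$. Suppose that $G/[G,G]\cong\mathbb Z_L^k$ and that the image of $\mu$ is a translate of $\bar\mu\bmod L$. If $n/\phi(L)\to t\in(0,\infty)$, then
$$\mathsf d(n)\to\|\mathrm{Law}(V_t\bmod\mathbb Z^k)-\mathrm{Leb}\|_{\rm TV}.$$

No symmetry or laziness is assumed. The odd cycle has $\Delta=(L-1)/2$, so (i) contains result 1. After multiplying by $2^{-1}$, part (ii) applies to it with $\bar\mu$ uniform on $\{0,1\}$; that case of (ii) can also be deduced from [3, 4]. The theorem also gives non-abelian speed-up: for $\alpha>1/2$, the standard lazy walk on the Heisenberg group modulo $L$ mixes in time $L^{1/\alpha}$ instead of $L^2$.

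Next define the Yule–Simon weights and their exponent:
$$w_k=\frac q\alpha\int_0^1v^{k-1}(1-v)^{1/\alpha}\,dv,\qquad \psi(\theta)=\sum_{k\ge1}w_k(1-\cos k\theta).$$

**Theorem B (tori).** Let $G=\mathbb Z_L^d$, where $d\to\infty$ and $L=L(d)\ge2$ is arbitrary. Let $\mu=\frac12\delta_0+\frac1{4d}\sum_i(\delta_{e_i}+\delta_{-e_i})$. Put $m=1$ if $L=2$, and $m=2$ otherwise. If
$$n=\frac{d}{\psi(2\pi/L)}\big(\log(md)+2t_d\big),\qquad t_d\to t\in(-\infty,\infty],$$
then $\mathsf d(n)\to2\Phi(e^{-t}/2)-1$, where $\Phi$ is the standard normal distribution function.

For $L=2$, this determines the $O(d)$ term in result 2 up to $o(d)$.

**Theorem C (random transpositions).** Let $G=\mathfrak S_N$. Let $\mu$ be the law of $(a\ b)$ with $a,b$ independent and uniform, where $(a\ a)$ is the identity. If $N\to\infty$ and
$$n=\frac{N}{2(1-\alpha)}(\log N+2t_N),\qquad t_N\to t\in(-\infty,\infty],$$
then
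$$\mathsf d(n)\to\big\|\mathrm{Poi}(1+\kappa_\alpha e^{-2t})-\mathrm{Poi}(1)\big\|_{\rm TV},\qquad \kappa_\alpha=e^{-1}\alpha^{-1/(1-\alpha)}.$$
In particular, $t_{\rm mix}(\varepsilon)=N\log N/(2(1-\alpha))+O(N)$.

We allow $t=\infty$ because $\mathsf d$ need not be monotone. With that case included, the profiles determine $t_{\rm mix}$.

**Theorem D (the Peres–Qin conjecture).** For every finite group $G$ and every ergodic $\mu$, there are $C,c>0$, depending only on $(G,\mu)$, such that
$$\max_{x\in G}\big||G|\,\mathbb P(S_n=x)-1\big|\le Ce^{-c(1-\alpha)n}\qquad\text{for all }\alpha\in[0,1),\ n\ge1.$$

The factor $1-\alpha$ is optimal already on $\mathbb Z_2$ [1, 2].

### Ideas taken from earlier work

The forest representation is due to Kürsten [7] and Businger [8]. Its use on groups, the use of singleton clusters, and the counting of blocks of leaves come from [1]. For Markov chains on nilpotent groups, the diameter-squared law is in [9], and reduction to the abelianization appears in [10, 11, 12]. The unreinforced profiles on the hypercube and for transpositions are in [14] and [16]. Proposition 5 follows the truncation method of [16]; see [17] for much finer character bounds.

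## 2. Preliminaries

In Sections 2–5, constants may depend on $\alpha$.

Join $s$ to $u_s$ whenever $\xi_s=1$. This gives a forest $\mathcal F$ on $\{1,\dots,n\}$, whose components are called *clusters*. Given $\mathcal F$, the steps are constant on each cluster $\mathcal C$, and these values $g_{\mathcal C}$, the *labels*, are i.i.d. with law $\mu$. Let $I$ be the number of singleton clusters, and put
$$\Psi_n(\theta)=\sum_{\mathcal C}(1-\cos|\mathcal C|\theta).$$

Write $\omega_s=(\xi_s,u_s,g_s)$, and let $\mathcal D_s$ consist of $s$ and its descendants in $\mathcal F$. This set depends only on $(\omega_{s'})_{s'>s}$, and it is a cluster when $\xi_s=0$. Hence, for $f\ge0$,
$$\sum_s\mathbb Ef(|\mathcal D_s|)\le q^{-1}\,\mathbb E\sum_{\mathcal C}f(|\mathcal C|).\tag{1}$$

We use one estimate from [1, Corollary 3.2]: for any set $B$ of positive integers, the expected number of clusters with size in $B$ is within $2$ of $n\sum_{k\in B}w_k$. Integrating over level sets gives, for bounded $f\ge0$,
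$$\Big|\mathbb E\sum_{\mathcal C}f(|\mathcal C|)-n\sum_kw_kf(k)\Big|\le2\sup f.\tag{2}$$

**Lemma 1.** The function $\psi$ is strictly increasing on $[0,\pi]$, and $\psi(\theta)\phi(1/\theta)$ has a finite positive limit as $\theta\downarrow0$. For $0<\theta\le\theta'\le\pi$,
$$\psi(\theta)\asymp\sum_kw_k\min(1,k^2\theta^2)\asymp\sum_{k\le\pi/\theta}w_kk^2\theta^2,\qquad \frac{\psi(\theta')}{\psi(\theta)}\ge c\Big(\frac{\theta'}{\theta}\Big)^{\min(3/2,\,1/\alpha)}.\tag{3}$$

*Proof.* With $y=1-\cos\theta$, summing geometric series gives
$$\psi(\theta)=\frac q\alpha\int_0^1(1-v)^{1/\alpha-1}\frac{(1+v)y}{(1-v)^2+2vy}\,dv,$$
which is strictly increasing in $y$.

The Beta integral gives $w_k\sim ck^{-1-1/\alpha}$. The limit follows by dominated convergence if $\alpha<1/2$, by splitting the sum at $1/\theta$ if $\alpha=1/2$, and by Riemann sums if $\alpha>1/2$. The same asymptotic shows that both sums in (3) have order $1/\phi(1/\theta)$. The last inequality follows from the form of $\phi$. ∎

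**Lemma 2.** Let $0<\theta\le\pi$, and let $f:\mathbb Z_{\ge0}\to[0,2]$ be $\theta$-Lipschitz with $f(0)=0$. Then
$$\mathbb E\Big(\sum_{\mathcal C}f(|\mathcal C|)-n\sum_kw_kf(k)\Big)^2\le C(1+n\psi(\theta)).$$
In particular, $I=nw_1+O_{\mathbb P}(\sqrt n)$, where $w_1=q/(1+\alpha)$.

*Proof.* Resampling $\omega_s$ detaches $\mathcal D_s$ from one set and attaches it to another, either of which may be empty. The sum changes by at most $2\min(2,\theta|\mathcal D_s|)$. The Efron–Stein inequality and (1)–(3) bound the variance, and (2) bounds the bias. For $I$, take $f=\mathbf 1_{\{1\}}$. ∎

**Lemma 3.** Let $0<\theta_0\le\pi$. With probability at least $1-C/(n\psi(\theta_0))$, we have $\Psi_n(\theta)\ge cn\psi(\theta)$ for all $\theta\in[\theta_0,\pi]$.

*Proof.* We may assume $n\psi(\theta_0)\ge1$. Put $h(x)=\pi^{-2}(\min(x,2\pi-x)_+)^2$. Since $1-\cos x\ge2\pi^{-2}\operatorname{dist}(x,2\pi\mathbb Z)^2$, we have
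$$1-\cos k\theta\ge h(k\vartheta)/2\qquad\text{for }\theta\in[\vartheta/2,\vartheta].$$
By Lemma 2 and (3), $\sum_{\mathcal C}h(|\mathcal C|\vartheta)\ge cn\psi(\vartheta)$ except with probability $C/(n\psi(\vartheta))$. Sum these probabilities over $\vartheta=2^{-i}\pi\ge\theta_0$, using (3). ∎

Finally, let $\rho$ be a unitary representation, $\nu$ a probability measure, and $\hat\nu(\rho)=\sum_x\nu(x)\rho(x)$. Every unit vector $v$ satisfies
$$1-\|\hat\nu(\rho)v\|^2=\frac12\sum_{x,y}\nu(x)\nu(y)\|v-\rho(x^{-1}y)v\|^2.\tag{4}$$
If a subgroup $H$ has no nonzero fixed vector, then $\sum_{x\in H}\rho(x)v=0$, so some $x\in H$ moves $v$ by at least $1$. If that $x$ is a product of $\ell$ elements, one of them moves $v$ by at least $1/\ell$.

## 3. Proof of Theorem A

Constants here may also depend on $\eta$ and $k_0$. Put $\Sigma=\Gamma^{-1}\Gamma$ and $r=|\Sigma|\le\eta^{-2}$.

The image of $\Sigma$ generates $G/[G,G]$, since otherwise each $\Gamma^n$ would lie in a coset of a proper normal subgroup. As $G$ is nilpotent, $\Sigma$ generates $G$. For a one-dimensional character $\chi$, put
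$$\theta_\chi=\max_{z\in\Sigma}|\arg\chi(z)|,\qquad\theta_*=\min_{\chi\ne1}\theta_\chi.$$

The following facts are standard; compare [10, 11].

**Lemma 4.** Every element of $[G,G]$ has $\Sigma$-length at most $C\sqrt\Delta$. Moreover, $|G|\le(1+\Delta)^C$, $\theta_*\asymp1/\Delta$, and
$$\#\{\chi:\theta_\chi\le R\theta_*\}\le(2R+1)^r.$$

*Proof.* Let $\Delta'$ be the diameter of $G/[G,G]$, and let $(G_i)$ be the lower central series. The iterated commutator induces a multilinear map $(G/[G,G])^i\to G_i/G_{i+1}$ whose image generates. Thus each element of $G_i/G_{i+1}$ is a product of terms $[y,x_2,\dots,x_i]$, one for each $(x_2,\dots,x_i)\in\Sigma^{i-1}$. Expanding each $y$, it is a product of at most $r^i$ powers $[x_1,\dots,x_i]^a$, with $x_j\in\Sigma$ and $0\le a\le\Delta'$. This bounds $|G|$.

For $i\ge2$, write $a=a_1a_2+a_3$ with all $a_j\le\lceil\sqrt{\Delta'}\rceil$. Modulo $G_{i+1}$, the power equals
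$$[x_1^{a_1},x_2^{a_2},x_3,\dots,x_i]\,[x_1^{a_3},x_2,\dots,x_i].$$
Descending the series gives the length bound $C\sqrt{\Delta'}$ on $[G,G]$. In particular, $\Delta'\asymp\Delta$.

Write $G/[G,G]=\mathbb Z^\Sigma/\mathcal L$. The covering radius of $\mathcal L$ is comparable to $\Delta'$. The least sup-norm of a nonzero vector in the dual lattice is $\theta_*/2\pi$. By the transference theorem [13], the Euclidean covering radius times the shortest dual length lies in $[1/2,r/2]$. Hence $\theta_*\asymp1/\Delta$.

Finally, the vectors $(\arg\chi(z))_{z\in\Sigma}$ are $\theta_*$-separated in sup-norm, so the count follows by comparing volumes. ∎

**The Fourier estimate.** Fix $\tau>0$, and let $n\ge\tau\phi(\Delta)$. Let $f$ be the density, relative to $U$, of the law of $S_n$ given $\mathcal F$. By Plancherel,
$$\|f\|_2^2=\sum_\rho d_\rho\,\|\mathbb E[\rho(S_n)\mid\mathcal F]\|_{\rm HS}^2.\tag{5}$$

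An irreducible $\rho$ with $d_\rho>1$ has no nonzero $[G,G]$-fixed vector. Lemma 4 and (4) therefore give $\|\hat\mu(\rho)\|^2\le1-c/\Delta$. If we condition also on the non-singleton labels, the expectation of $\rho(S_n)$ is a product of unitary matrices and $I$ copies of $\hat\mu(\rho)$. So these representations contribute at most $|G|e^{-cI/\Delta}$ to (5). This is $o(1)$ on the event $I\ge nw_1/2$, which has probability $1-o(1)$.

For a one-dimensional $\chi$, (4) gives $|\mathbb E\chi(g_1)^k|^2\le1-\eta^2(1-\cos k\theta_\chi)$. Hence
$$|\mathbb E[\chi(S_n)\mid\mathcal F]|^2\le e^{-\eta^2\Psi_n(\theta_\chi)}.$$
Also $n\psi(\theta)\ge c\tau\theta/\theta_*$ for $\theta\in[\theta_*,\pi]$, by (3).

Fix an integer $K\ge1$. By Lemmas 3 and 4, with probability at least $1-C/(\tau K)-o(1)$, the terms of (5) other than the characters with $\theta_\chi<K\theta_*$ sum to at most
$$\sum_{R\ge K}(2R+3)^re^{-c\tau R}+o(1).\tag{6}$$
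All these estimates are uniform in $n\ge\tau\phi(\Delta)$.

**Upper bound.** Take $K=1$ and $\tau$ large. Then $\|f-1\|_2$ is small with probability close to $1$. Convexity of total variation gives $t_{\rm mix}(\varepsilon)\le C_\varepsilon\phi(\Delta)$.

**Lower bound.** Choose $\chi$ with $\theta_\chi=\theta_*$. Fix $g_0\in\Gamma$ and put $x(g)=\arg\chi(g_0^{-1}g)$, so that $|x|\le\theta_*$ on $\Gamma$. Then
$$\chi(S_n)=\chi(g_0)^ne^{iY},\qquad Y=\sum_{\mathcal C}|\mathcal C|\,x(g_{\mathcal C}).$$
Since $\mathbb E[Y\mid\mathcal F]$ is deterministic, $\operatorname{Var}Y\le\theta_*^2b_n$, where $b_n=\mathbb E\sum_{\mathcal C}|\mathcal C|^2$. The recursion $b_{n+1}=(1+2\alpha/n)b_n+1$ shows that $b_n$ is $O(n)$, $O(n\log n)$ or $O(n^{2\alpha})$ in the three regimes.

Take $n=\lceil\tau\phi(\Delta)\rceil$ with $\tau\le1$. Then $\operatorname{Var}Y\le C\tau$ for large $\Delta$. So $\chi(S_n)$ lies in a deterministic arc of length $2\tau^{1/4}$ with probability at least $1-C\sqrt\tau$. Under $U$, the value of $\chi$ is uniform on a group of roots of unity with spacing at most $\theta_*$. Therefore $\mathsf d(n)\ge1-C\tau^{1/4}-o(1)$, which proves the lower bound.

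**No cutoff.** For any $\tau>0$, take $K$ large in (6). This gives $B=B(\tau)$ such that $\mathbb P(\|f\|_2^2\le B)\ge1/2$ for large $\Delta$ and all $n\ge\tau\phi(\Delta)$. On this event, $\int f\mathbf 1_{\{f>2B\}}\,dU\le1/2$, so $\int\min(f,1)\,dU\ge1/(4B)$. Consequently,
$$t_{\rm mix}(1-1/(8B))\le\tau\phi(\Delta)+1.$$
Since $\tau$ is arbitrary and $t_{\rm mix}(1/2)\ge c\phi(\Delta)$, there is no cutoff.

**Proof of (ii).** The characters are indexed by integer vectors $j\in(-L/2,L/2]^k$. The assumption on $\bar\mu$ gives $\theta_{\chi_j}\asymp|j|/L$, and hence $\Delta\asymp L$.

Let $F_R$ be the Fejér kernel on $\mathbb R^k/\mathbb Z^k$, with Fourier coefficients $\prod_i(1-|j_i|/R)_+$. For $L>2R$, let $\nu_R$ be the probability measure on $G$ with density $F_R(x/L)$, where $x$ denotes the image in $\mathbb Z_L^k$.

On the event of (6), $\|f-f*\nu_R\|_2^2$ is at most the quantity in (6) plus $C_K/R^2$. Letting $L$, then $R$, then $K$ tend to infinity gives
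$$\lim_{R\to\infty}\limsup_{L\to\infty}\|\mathrm{Law}(S_n)-\mathrm{Law}(S_n)*\nu_R\|_{\rm TV}=0.$$
For fixed $R$, the density of $\mathrm{Law}(S_n)*\nu_R$, as a function of $z=x/L$, is a translate of
$$z\mapsto\mathbb EF_R\big(z-(\bar S_n-\mathbb E\bar S_n)/L\big).$$
This function converges uniformly to $\mathbb EF_R(z-V_t)$. So the distance of the smoothed law from $U$ tends to
$$\|(\mathrm{Law}(V_t\bmod\mathbb Z^k)-\mathrm{Leb})*F_R\|_{\rm TV}.$$
As $R\to\infty$, this tends to the claimed limit, because convolution contracts total variation and total variation is weakly lower semicontinuous. ∎

## 4. Proof of Theorem B

Identify $\mathbb Z_L$ with the integers in $(-L/2,L/2]$, and put $\psi_j=\psi(2\pi j/L)$. By Lemma 1, the ratio $\psi(2\theta)/\psi(\theta)$ exceeds $1$ on $(0,\pi/2]$ and has a limit greater than $1$ at zero. Together with (3), this gives, uniformly in $L$,
$$\psi_j\ge(1+c|j|)\psi_1\quad(|j|\ge2),\qquad\sum_{j\ne0}\psi_1/\psi_j\le C.\tag{7}$$

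Put $\delta=d^{-1/3}$. Since $n\psi_1\ge d$ for large $d$, Lemma 2 and (7) show that, with probability $1-O(d^{-1/3})$,
$$|\Psi_n(2\pi j/L)-n\psi_j|\le\delta n\psi_j\qquad\text{for all }j.$$
Condition on such a forest. The conditional Fourier coefficient at $\mathbf j\in\mathbb Z_L^d$ is
$$a(\mathbf j)=\prod_{\mathcal C}(1-y_{\mathcal C}),\qquad y_{\mathcal C}=\frac1{2d}\sum_{i=1}^d\big(1-\cos(2\pi|\mathcal C|j_i/L)\big)\in[0,1].$$
Let $\lambda=e^{-n\psi_1/(2d)}=e^{-t_d}/\sqrt{md}$. From $1-y\le e^{-y}$ and (7),
$$\sum_{\mathbf j}a(\mathbf j)^2\le\Big(1+\sum_{j\ne0}\lambda^{2(1-\delta)\psi_j/\psi_1}\Big)^d=\big(1+(m+o(1))\lambda^{2-2\delta}\big)^d\to\exp(e^{-2t}).\tag{8}$$
This proves the theorem when $t=\infty$.

For finite $t$, compare with the density
$$f_0(x)=\prod_{i=1}^d\big(1+m\lambda\cos(2\pi x_i/L)\big).$$
Its Fourier coefficient $a_0(\mathbf j)$ equals $\lambda^k$ if $\mathbf j\in\{0,\pm1\}^d$ has $k$ nonzero entries, and vanishes elsewhere. Thus $\sum a_0^2\to\exp(e^{-2t})$.

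For such $\mathbf j$ with $k$ fixed, $y_{\mathcal C}\le k/d$. Hence
$$\log a(\mathbf j)=(1+O_k(\delta))\,k\log\lambda=k\log\lambda+o(1).$$
There are $\binom dkm^k$ such vectors, and $a,a_0\ge0$. It follows that $\liminf\sum aa_0\ge\exp(e^{-2t})$. With (8), this gives $\sum(a-a_0)^2\to0$, uniformly over the forests considered. Therefore $\mathrm{Law}(S_n)$ is within $o(1)$ of $f_0U$ in total variation.

Under $U$, the cosines are independent, with mean $0$ and variance $1/m$. Taylor expansion and the central limit theorem give $\log f_0\Rightarrow\mathcal N(-e^{-2t}/2,\,e^{-2t})$. Hence
$$\|f_0U-U\|_{\rm TV}=\int(1-f_0)_+\,dU\to2\Phi(e^{-t}/2)-1.\qquad∎$$

## 5. Proof of Theorem C

Let $A$ be the ordered product of the steps in non-singleton clusters, and let $F$ be its number of fixed points. Because $\mu$ is conjugation invariant, the conditional law of $S_n$ given $\mathcal F$ and the non-singleton labels is $\delta_A*\mu^{*I}$. Given $\mathcal F$, the law of $A$ is conjugation invariant.

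We use Teyssier's theorem [16]: for $z>0$, the measure $\pi_{N,z}=\mu^{*\lfloor(N/2)\log(N/z)\rfloor}$ satisfies
$$\|\pi_{N,z}-U\|_{\rm TV}\to\|\mathrm{Poi}(1+z)-\mathrm{Poi}(1)\|_{\rm TV}.\tag{9}$$
Put $\pi_{N,0}=U$.

If $n>4N\log N/w_1$, then $I\ge N\log N$ with probability tending to one, and $\mathsf d(n)\to0$. We may therefore assume $n\le4N\log N/w_1$. Put $T=2n/N$, so that $T\asymp\log N$.

We show first that only $F$ matters. We then approximate $F/N$ by a return probability on a random tree, and compute that probability up to a factor $1+o(1)$.

### 5.1 Reduction to fixed points

**Proposition 5.** Fix $\varepsilon\in(0,1/2)$. Let $\sigma\in\mathfrak S_N$ have $f$ fixed points, let $I$ be a positive integer, and put $p=e^{-2I/N}$. Suppose that $N^{-9}\le p\le N^{-1/2-\varepsilon}$ and $fp\to z\in[0,\infty)$. If $U_\sigma$ is the uniform measure on the conjugacy class of $\sigma$, then
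$$\|U_\sigma*\mu^{*I}-\pi_{N,z}\|_{\rm TV}\to0.$$

*Proof.* The density of $U_\sigma*\mu^{*I}$ is $\sum_{\lambda\vdash N}\chi_\lambda(\sigma)r_\lambda^I\chi_\lambda$. Here the $\chi_\lambda$ are the irreducible characters, of degrees $d_\lambda$, and by [15],
$$r_\lambda=N^{-2}\sum_i\big(\lambda_i^2-2(i-1)\lambda_i\big),\qquad r_\lambda+r_{\lambda'}=2/N,$$
where $\lambda'$ is the conjugate partition.

Write $\lambda=(N-j,\nu)$ with $\nu\vdash j$. Expanding the Jacobi–Trudi determinant along its first row gives $s_\lambda=\sum_i(-1)^ih_{N-j+i}s_{\nu/1^i}$. By the formula for induced characters,
$$\chi_\lambda(\sigma)=\sum_{i=0}^j(-1)^i\sum_{\substack{B\subset\{1,\dots,N\}\\ |B|=j-i,\ \sigma B=B}}\chi_{\nu/1^i}(\sigma|_B).\tag{10}$$
Each summand has modulus at most $d_\nu$, since each standard tableau of shape $\nu/1^i$ extends to one of shape $\nu$.

*Fixed $j$.* There are at most $f^aN^b$ invariant sets made of $a$ fixed points and $b$ longer cycles. If $a+2b\le j$ and $(a,b)\ne(j,0)$, then $f^aN^bp^j\to0$. Also $r_\lambda=1-2j/N+O(N^{-2})$, so $r_\lambda^I\sim p^j$. Therefore (10) gives
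$$\chi_\lambda(\sigma)r_\lambda^I\to d_\nu z^j/j!.\tag{11}$$

Now choose $\delta>0$ with $18\delta\le\min(\varepsilon,1/4)$.

*The range $1\le j\le\delta N$, $r_\lambda\ge0$.* For $0<x\le1$, the number of invariant sets of size at most $j$ is at most
$$x^{-j}\prod_{\text{cycles }B}(1+x^{|B|})\le x^{-j}e^{fx+Nx^2/2}.$$
Take $x=\min(j/f,\sqrt{j/N})$, and use $\sum_\nu d_\nu^2=j!\le j^j$. We obtain
$$\sum_{\lambda_1=N-j}\chi_\lambda(\sigma)^2\le\big(e^3\max(f^2/j,N)\big)^j.$$
Since $r_\lambda\le1-2j(N-j)/N^2$, we have $r_\lambda^{2I}\le(p^2N^{18j/N})^j$. The factor $N^{18j/N}$ is at most $N^\varepsilon$. It is also at most $C\sqrt j$, as one sees by separating the cases $j\le N/\log N$ and $j>N/\log N$. The squared coefficients at level $j$ therefore sum to at most
$$(Cj^{-1/2}+CN^{-\varepsilon})^j.$$
This is at most $2^{-j}$ when $j$ and $N$ are large.

*The range $j>\delta N$, $r_\lambda\ge0$.* Here $r_\lambda\le\lambda_1/N\le1-\delta$. Choose an integer $k$ with $(2-1/k)(1+\varepsilon)\ge2$, and put $y=1-(\lambda_1+\dots+\lambda_k)/N$. Since $\lambda_{k+1}\le(1-y)N/k$,
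$$r_\lambda\le(1-y)^2+y(1-y)/k\le e^{-(2-1/k)y}.$$
Counting tableaux by first choosing the entries in each of the top $k$ rows gives $d_\lambda^2\le(k+1)^{2N}N^{yN}$. As $2I\ge(\frac12+\varepsilon)N\log N$, we get
$$d_\lambda^2r_\lambda^{2I}\le(k+1)^{2N}(1-\delta)^{(\varepsilon/2)N\log N}.$$
The sum over the at most $2^N$ partitions tends to zero.

*Negative eigenvalues.* If $r_\lambda<0$, then $|r_\lambda|\le(1-2/N)r_{\lambda'}$, and $|\chi_\lambda|=|\chi_{\lambda'}|$. These terms contribute at most $p^2$ times the bounded sum already considered.

Thus, as $N\to\infty$ and then $K\to\infty$, the density differs by $o(1)$ in $L^2(U)$ from
$$\sum_{j\le K}\frac{z^j}{j!}\sum_{\nu\vdash j}d_\nu\chi_{(N-j,\nu)}.$$
For $z=0$, this equals $1$. For $z>0$, the same approximation applies to $\pi_{N,z}$, by taking $\sigma$ to be the identity. ∎

### 5.2 Concentration and approximation by a tree

Follow a card as the letters of $A$ are applied in time order. Let $R$ be the number of positions it visits. Uniformly in $\mathcal F$, for large $N$,
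$$\mathbb E[R\mid\mathcal F]\le CT,\qquad\mathbb P(R>\log^2N\mid\mathcal F)\le1/N.\tag{12}$$

To see this, at each time ask whether the current label moves the card, and reveal the label if it does. An unrevealed label is conditioned only on fixing some visited positions. While at most $N/4$ positions have been visited, that condition has probability at least $1/2$. Such a label therefore moves the card with conditional probability at most $4/N$. Hence $\min(R,N/4)$ is stochastically dominated by $1+\mathrm{Bin}(n,4/N)$, which gives (12). The same proof applies after deleting any cluster from the word $A$.

**Lemma 6.** $\operatorname{Var}F\le CN\log^2N$.

*Proof.* Let $M_{\mathcal C}$ be the number of cards moved in $A$ at some time belonging to $\mathcal C$. A card is counted only if, in the word with $\mathcal C$ deleted, it visits a position moved by $g_{\mathcal C}$. Given $\mathcal F$, that trajectory is independent of $g_{\mathcal C}$. So (12) gives
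$$\mathbb E[M_{\mathcal C}\mid\mathcal F]\le N\cdot\frac2N\cdot CT.$$

Let $m_s$ count the cards moved in $A$ at some time in $\mathcal D_s$. If $s\in\mathcal C$, then $m_s\le\min(2|\mathcal D_s|,M_{\mathcal C})$. Therefore $\mathbb Em_s^2\le CT\,\mathbb E|\mathcal D_s|$.

Resample $\omega_s$, and use primes for the resulting quantities. Deleting the letters at times in $\mathcal D_s$ changes $F$ by at most $m_s$, and $F'$ by at most $m_s'$. The two remaining words differ by at most two letters, because outside $\mathcal D_s$ only the old and new parents of $s$ can change singleton status. Thus $|F-F'|\le m_s+m_s'+4$. The Efron–Stein inequality and (1) give $\operatorname{Var}F\le CnT$. ∎

**Continuous clusters.** Let clusters be born on $(0,T]$ at rate $q$. A cluster with $k$ points gains a new point at time $x$ at rate $\alpha k/x$. This defines a Poisson process of finite subsets of $(0,T]$. Call its intensity $\Lambda$. Multiplying jump rates and survival probabilities gives, for $x_1<\dots<x_k$,
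$$\Lambda(dx_1\cdots dx_k)=\frac q\alpha(k-1)!\,x_1\prod_{i=1}^k\beta(dx_i),\qquad\beta(dx)=\alpha T^{-\alpha}x^{\alpha-1}dx.\tag{13}$$
Here $\beta$ is a probability measure on $(0,T]$.

The total mass of $\Lambda$ is $qT$, the $k$-point sets have mass $w_kT$, and singletons have density $q(x/T)^\alpha$. A cluster of size $k$ at time $u$ has mean size $k(x/u)^\alpha$ at time $x$. Hence the points of all clusters together have density $1$.

**The tree.** Build a rooted tree in which the child edges of each vertex are indexed by the non-singleton clusters of an independent copy of this process. An edge *rings* at the times in its cluster. A particle starts at the root and crosses any incident edge that rings. Let $P_T$ be the probability that it visits finitely many vertices and is at the root at time $T$.

**Lemma 7.** $\mathbb EF=NP_T+O(\sqrt N\log^3N)$.

*Proof.* Put $M=\lceil\log^2N\rceil$. We couple one card with the particle.

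First condition on $\mathcal F$. Let $v_1,\dots,v_M$ be the first $M$ positions visited, completing the list with the smallest unused positions if necessary. On reaching $v_i$, reveal all previously unrevealed clusters whose labels move $v_i$, together with their labels. Call this family $H_i$.

The remaining labels are independent, conditioned only on fixing $v_1,\dots,v_i$. By symmetry, $(H_1,\dots,H_M)$ has the same law as for a deterministic list of positions. That is, each cluster independently belongs to $H_i$ with probability $2(N-i)/N^2$, these alternatives being exclusive.

When a cluster in $H_i$ is revealed, the other position it moves is uniform among $N-i$ positions. These other positions are therefore all distinct, except with probability $O(M^2T^2/N)$. When they are distinct, the card moves as a particle on a tree whose $i$th visited vertex has the non-singleton members of $H_i$ as child edges. This description holds until $M+1$ positions have been visited, which has probability at most $1/N$ by (12).

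Now average over $\mathcal F$. The families $H_i$, restricted to $\{1,\dots,s\}$, form a Markov chain in $s$. At time $s+1$, a cluster is born in $H_i$ with probability $2q(N-i)/N^2$, and a given cluster of current size $k$ grows with probability $\alpha k/s$.

Compare this with $M$ independent continuous cluster processes on the interval $(2s/N,2(s+1)/N]$. The corresponding integrated rates are $2q/N$ and $\alpha k\log(1+1/s)$. Let $Y_s$ be the number of continuous points up to time $2s/N$, so that $\mathbb EY_s=2Ms/N$.

Couple the processes step by step, declaring failure also if an interval contains two points. The first step fails with probability $O(M/N)$. For $s\ge1$, the conditional failure probability is at most
$$C\Big(\frac{M^2}{N^2}+\frac M{Ns}+\frac{Y_s^2}{s^2}\Big).$$
Stop when $\sum Y_s^2/s^2$ first exceeds $1$. The total failure probability is then at most
$$C\Big(\frac{nM^2}{N^2}+\frac{M\log n}N+\mathbb E\min\Big\{1,\sum_{s<n}\frac{Y_s^2}{s^2}\Big\}\Big).$$
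Using $\min(1,x)\le\sqrt x$ and dyadic blocks, the last expectation is at most
$$\sum_{2^i\le n}2^{-i/2}\,\mathbb EY_{\min(2^{i+1},n)}\le CM\sqrt n/N.$$
A successful coupling preserves the cluster sizes and the order of all rings. Hence the card's return probability is $P_T+O(N^{-1/2}\log^3N)$. ∎

### 5.3 The return probability on the tree

The particle never moves with probability $e^{-(q-w_1)T}$. We show that excursions change this only by a constant factor.

**Proposition 8.** As $T\to\infty$, $e^{(q-w_1)T}P_T\to\kappa_\alpha$.

*Proof.* In this proof, $|B|$ denotes Lebesgue measure for sets of times, and cardinality for subsets of clusters.

**Step 1: an expansion over histories.** A *pointed cluster* is a pair $(\mathcal C,u)$ with $u\in\mathcal C$. Put
$$\Lambda^\bullet(d\mathcal C,du)=\Lambda(d\mathcal C)\sum_{x\in\mathcal C}\delta_x(du)=du\,\mathbb P_u(d\mathcal C).$$
Under $\mathbb P_u$, the variable $K=|\mathcal C\cap(0,u]|$ equals $1$ with probability $q$, and $k+1$ with probability $\alpha kw_k$. This law does not depend on $u$ or $T$. After time $u$, the cluster grows as usual. Given $K$, its density of points at $x>u$ is $\alpha Kx^{-1}(x/u)^\alpha\le K/u$. Thus, for $B\subset(u,T]$,
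$$\mathbb P_u(\mathcal C\cap B\ne\emptyset)\le\zeta(|B|/u),\qquad\zeta(y):=\mathbb E\min(1,Ky).\tag{14}$$
The function $\zeta$ is nondecreasing, is at most $1$, and tends to zero at zero.

On finite sets of pointed clusters, use the measure
$$\mathbf M=\sum_{m\ge0}\frac{(\Lambda^\bullet)^{\otimes m}}{m!}.$$
A set $\gamma=\{(\mathcal C_i,u_i)\}$ defines a trajectory. At time $u_i$, attach a new edge with ring set $\mathcal C_i$ at the current vertex, and cross it. Afterwards, cross that edge whenever it rings while the particle is at one of its endpoints. Let $O_v$ be the set of times spent at $v$.

Call $\gamma$ *closed* if the trajectory ends at the root and, whenever edge $i$ is attached at $v$, the cluster $\mathcal C_i$ has no point in $O_v$ before $u_i$. Every edge of a closed history is crossed at least twice, so none of its clusters is a singleton.

A closed $\gamma$ is the particle's actual list of crossed edges and first crossing times exactly when those edges are present and no other child edge of a visited vertex $v$ rings during $O_v$. The multivariate Mecke formula therefore gives
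$$P_T=\int_{\rm closed}\exp\Big(-\sum_v\Lambda\{\mathcal C:|\mathcal C|\ge2,\ \mathcal C\cap O_v\ne\emptyset\}\Big)\,\mathbf M(d\gamma).$$
Let $h_\gamma(\mathcal C)$ count the sets $O_v$ that meet $\mathcal C$. Non-singletons have total mass $(q-w_1)T$, and $h_\gamma=1$ on singletons. Hence
$$e^{(q-w_1)T}P_T=\int_{\rm closed}e^{-E(\gamma)}\,\mathbf M(d\gamma),\qquad E(\gamma)=\int(h_\gamma-1)\,d\Lambda.\tag{15}$$

**Step 2: a lower bound on $E$.** Let $v_*$ be a vertex maximizing $|O_v|$, and put $J(\gamma)=(0,T]\setminus O_{v_*}$. Every cluster grows at rate at least $\alpha/T$. So a cluster born at $x\in O_v$ meets another occupation set with probability at least $\frac\alpha{2T}|(x,T]\setminus O_v|$. Integrating over births gives
$$E(\gamma)\ge\frac{q\alpha}{4T}\sum_v|O_v|(T-|O_v|)\ge\frac{q\alpha}4|J(\gamma)|.\tag{16}$$

**Step 3: non-crossing families.** For $J\subset(0,T]$, let $\mathcal N(J)$ consist of the families $\{(\mathcal C_i,u_i)\}$ with the following property. There are points $u_i'\in\mathcal C_i$ with $u_i'>u_i$, such that all $u_i,u_i'$ lie in $J$ and the intervals $[u_i,u_i']$ are pairwise nested or disjoint.

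Every closed history lies in $\mathcal N((0,T])$. Indeed, let $u_i'$ be the second crossing time of edge $i$. An edge first crossed between $u_i$ and $u_i'$ lies below edge $i$, so it must be recrossed before $u_i'$.

Suppose $|J|\le\ell$. Ignoring the nesting condition and using (14) gives
$$\mathbf M(\mathcal N(J))\le\exp\Big(\int_J\zeta(\ell/u)\,du\Big)\le e^\ell.\tag{17}$$
We claim that, for every $\eta>0$, uniformly in $T$, $\ell$ and $J$,
$$\mathbf M(\mathcal N(J))\le C_\eta e^{\eta\ell}.\tag{18}$$

Split $J$ into $b$ consecutive cells of equal measure. Consider a family with $u_1<\dots<u_m$. The map assigning to $i$ the cell of $u_i'$ is determined by the parenthesis word of the intervals and the number of right endpoints in each cell. So there are at most $4^m2^{m+b}$ possible maps. Given the $u_i$, each map can be realized with probability at most $\prod_i\zeta(\ell/(bu_i))$, by (14). Since $\zeta$ is nondecreasing,
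$$\int_J\zeta(\ell/(bu))\,du\le\ell z_b,\qquad z_b:=\int_0^1\zeta(1/(bx))\,dx.$$
Summing over $m$, with the factor $1/m!$, gives $\mathbf M(\mathcal N(J))\le2^be^{8\ell z_b}$. As $z_b\to0$, this proves (18).

**Step 4: the edges at $v_*$.** View $(0,T]$ as a circle. For a closed history, each component of $J(\gamma)$ is an arc whose endpoints are rings of a single edge at $v_*$. Every edge of the history at $v_*$ supplies at least one arc. Its remaining rings lie inside $J(\gamma)$, since otherwise they would cause crossings.

Accordingly, define an *$\ell$-star* to be a finite family of clusters, each equipped with at least one arc joining two of its points, such that:

- the arcs are disjoint, and their union $J$ has measure at most $\ell$;
- all remaining points of the clusters lie in $J$.

Measure stars by $\sum_r\Lambda^{\otimes r}/r!$, summing over the choices of arcs.

The star of a closed history determines $J$. It also determines the first crossing time of each of its edges, which is the earliest of that edge's arc endpoints. The other edges of the history form a member of $\mathcal N(J)$. By the product form of $\mathbf M$, the mass of closed histories whose stars lie in a given class is therefore at most the integral of $\mathbf M(\mathcal N(J))$ over that class.

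We now bound the mass of $\ell$-stars. Put $\epsilon=(\ell/T)^\alpha$. Since $\beta$ has decreasing density, $\beta(J)\le\epsilon$. By (13), for any chosen point $x_j$ of a $k$-point cluster, its density is bounded by
$$(k-1)!\,dx_j\prod_{i\ne j}\beta(dx_i).$$
Distinguish one arc in each cluster, and take $x_j$ to be its terminal endpoint. Suppose a cluster has $a$ other arcs and $b$ remaining points, so that $k=2a+b+2$. Integrate as follows.

- The unordered remaining points contribute at most $\epsilon^b/b!$.
- The unordered initial endpoints of the other arcs contribute at most $1/a!$.
- The $\beta$-lengths of those arcs sum to at most $\epsilon$, so they contribute at most $\epsilon^a/a!$.
- The initial endpoint of the distinguished arc contributes at most $1$.

Finally, if there are $r$ clusters, the lengths of their distinguished arcs sum to at most $\ell$. They contribute at most $\ell^r/r!$. Thus stars with $r$ clusters have mass at most
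$$\frac{(\ell H(\epsilon))^r}{(r!)^2},\qquad H(\epsilon)=\sum_{a,b\ge0}\frac{(2a+b+1)!}{(a!)^2\,b!}\epsilon^{a+b}.\tag{19}$$
The coefficient in $H$ is at most $(2a+b+1)3^{2a+b}$. Hence $H(\epsilon)=1+O(\epsilon)$ for $\epsilon\le1/10$.

If $\epsilon\le1/10$, the total mass of $\ell$-stars is at most $e^{C\sqrt\ell}$, and we multiply this by (18). If $\epsilon>1/10$, then $T\le C\ell$, and we apply (18) directly to $(0,T]$. In both cases, for every $\eta>0$,
$$\mathbf M\{\gamma\text{ closed}:|J(\gamma)|\le\ell\}\le C_\eta e^{\eta\ell}.$$
Take $\eta<q\alpha/4$ and combine this with (16). Uniformly in $T$,
$$\int_{\text{closed},\ |J(\gamma)|>\ell}e^{-E}\,d\mathbf M\le Ce^{-c\ell}.\tag{20}$$

**Step 5: the limit.** Fix $\ell$ and $\delta\in(0,1)$, and let $T\to\infty$. Among closed histories with $|J|\le\ell$, we discard three classes, using (17) and the integration leading to (19).

- Histories with a star cluster of size greater than two have mass at most $e^\ell\sum_r\ell^r(H(\epsilon)^r-1)/(r!)^2=o(1)$.
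- Of the rest, those with an arc starting outside $[\delta T,T-\ell]$ have mass at most $C_\ell\delta^\alpha+o(1)$.
- In the remaining histories, $v_*$ is the root and $J\subset[\delta T,T]$. Those having an edge outside the star have mass at most $C_\ell\big(e^{\ell\zeta(\ell/(\delta T))}-1\big)=o(1)$.

What remains are the families of two-point clusters $\{Ty_i,Ty_i+s_i\}$ spanning disjoint intervals, with $y_i\in[\delta,1-\ell/T]$ and $\sum s_i\le\ell$. Conversely, every such family is a closed history of this kind once $T>2\ell$. By (13), each of its clusters has density
$$(1+o(1))\,q\alpha y_i^{2\alpha-1}\,dy_i\,ds_i.$$

For these histories, $h_\gamma(\mathcal C)-1$ differs from $|\mathcal C\cap J|\mathbf 1_{\{|\mathcal C|\ge2\}}$ by at most $2(|\mathcal C\cap J|-1)_+$. By (14), the $\Lambda$-integral of this error is at most $2\ell\zeta(\ell/(\delta T))=o(1)$. Points of non-singleton clusters have density $1-q(x/T)^\alpha$. Therefore, uniformly,
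$$E(\gamma)=\sum_is_i(1-qy_i^\alpha)+o(1).$$

The disjointness constraint disappears in the limit. By dominated convergence, these histories contribute to (15) an amount tending to
$$\sum_{r\ge0}\frac1{r!}\int_{\substack{y_i\in[\delta,1],\ s_i>0\\ \sum s_i\le\ell}}\ \prod_{i=1}^rq\alpha y_i^{2\alpha-1}e^{-s_i(1-qy_i^\alpha)}\,dy_i\,ds_i.$$
Let $\delta\to0$ and then $\ell\to\infty$, using (20). The limit of (15) is
$$\exp\Big(\int_0^1\frac{q\alpha y^{2\alpha-1}}{1-qy^\alpha}\,dy\Big)=\exp\Big(\int_0^1\frac{qv}{1-qv}\,dv\Big)=\exp\Big(-1-\frac{\log\alpha}q\Big)=\kappa_\alpha.\qquad∎$$

### 5.4 Conclusion

By Lemma 2,
$$p:=e^{-2I/N}=(1+o_{\mathbb P}(1))e^{-w_1T}.$$
Here $w_1T=(\log N+2t_N)/(1+\alpha)\le8\log N$, and $1/(1+\alpha)>1/2$. So for some fixed $\varepsilon\in(0,1/2)$, we have $N^{-9}\le p\le N^{-1/2-\varepsilon}$ with probability tending to one.

Lemmas 6 and 7 give $F=NP_T+O_{\mathbb P}(\sqrt N\log^3N)$. Proposition 8 now yields
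$$Fp=(\kappa_\alpha+o_{\mathbb P}(1))Ne^{-qT}+o_{\mathbb P}(1)\longrightarrow z:=\kappa_\alpha e^{-2t}$$
in probability.

Condition on $\mathcal F$ and on the conjugacy class of $A$. By Proposition 5, the distance between the conditional law of $S_n$ and the deterministic measure $\pi_{N,z}$ tends to zero in probability. Averaging and applying (9) proves Theorem C. ∎

## 6. Proof of Theorem D

Constants in this section do not depend on $\alpha$. The argument of [1] uses blocks in which every step is fresh, which costs a power of $q$. We let the steps in a block be copies as well, so that only one factor of $q$ is lost.

Put $m=|G|$ and $h=\lceil n/2\rceil$. We may assume $n\ge4m$. Call $s\in(h,n]$ *free* if $u_s\le h$ and $u_{s'}\ne s$ for all $s'\le n$. This definition does not involve the $\xi_s$.

Fix $\lfloor(n-h)/m\rfloor$ disjoint intervals of length $m$ in $(h,n]$, and let $B$ count those consisting of free times. Each does so with probability at least
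$$2^{-m}(1-m/h)^{n-h}\ge2^{-m}e^{-2m}.$$
Changing one $u_s$ changes $B$ by at most $3$. McDiarmid's inequality gives
$$\mathbb P(B<cn)\le e^{-cn}.\tag{21}$$

The free times are determined by the values $\max(u_s,h)$. Condition on these values and on $\omega_s$ for every non-free $s$. All non-free steps are then determined. The free steps are independent, with common law
$$\nu=q\mu+\frac\alpha h\sum_{s\le h}\delta_{X_s}.$$

Choose $g\in\Gamma$ with $\nu(g)\ge1/m$. Let $H$ be the subgroup generated by
$$z_{i,a}=g^{-i}(g^{-1}a)g^i,\qquad0\le i<m,\quad a\in\Gamma.$$
Since $g^m=e$, the element $g$ normalizes $H$. Also $\Gamma\subset gH$, so $\Gamma^k\subset g^kH$ for every $k$. Ergodicity forces $H=G$.

Let $\rho$ be the regular representation on functions of mean zero, and let $v$ be a unit vector. Every element of $G$ is a product of at most $m$ of the $z_{i,a}$. Hence some $z_{i,a}$ moves $v$ by at least $1/m$. Put $x=g^m$ and $y=g^{m-1-i}ag^i$. Then
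$$x^{-1}y=z_{i,a},\qquad\nu^{*m}(x)\ge m^{-m},\qquad\nu^{*m}(y)\ge q\mu(a)m^{-m}.$$
Applying (4) to $\nu^{*m}$ gives
$$\|\hat\nu(\rho)^m\|^2\le1-c_1q,\qquad c_1=\tfrac12m^{-2m-2}\min_\Gamma\mu.$$

Each of the $B$ free blocks therefore contracts the $\ell^2$ distance to $U$ by a factor at most $(1-c_1q)^{1/2}$, and no other step increases it. Averaging and using (21),
$$\max_x\big||G|\,\mathbb P(S_n=x)-1\big|\le m\,\mathbb E(1-c_1q)^{B/2}\le m\big(e^{-cc_1qn/2}+e^{-cn}\big).$$
This proves Theorem D. ∎
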